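\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Exchange rings realizing all interpolation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ordered group $K_0(R)$ of an exchange ring $R$ of stable rank one has the Riesz interpolation property. We prove that there is no other restriction. For every field $k$ and every interpolation group with order-unit $(G,u)$, we construct a clean $k$-algebra $R(G,u)$ of stable rank one whose ordered $K_0$-group is $(G,u)$. The group $G$ may have any cardinality, and it may have torsion or be perforated. This solves the realization problem for exchange rings for all cancellative monoids. The construction is functorial with respect to embeddings, which answers a question of Wehrung. It also follows that $(i)$ every simple interpolation group is the $K_0$-group of a simple exchange ring of stable rank one; and $(ii)$ some exchange ring of cardinality $\aleph_2$ has a monoid of projective modules that no regular ring has.
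\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring with identity. The isomorphism classes of finitely generated projective right $R$-modules form a commutative monoid $V(R)$ under direct sum. This monoid is \emph{conical}, that is, $a+b=0$ only if $a=b=0$. The ring $R$ is (von Neumann) \emph{regular} if $x\in xRx$ for all $x\in R$. It is an \emph{exchange ring} if, for each $x\in R$, there is an idempotent $e\in xR$ such that $1-e\in(1-x)R$. Regular rings, semiperfect rings and C*-algebras of real rank zero are exchange rings. If $R$ is an exchange ring, then $V(R)$ is a \emph{refinement monoid} \cite[Corollary 1.3]{agop}: whenever $a_1+a_2=b_1+b_2$, there are elements $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$.

Bergman \cite{be74} and Bergman and Dicks \cite{bd78} proved that every conical monoid with an order-unit is $V(R)$ for some ring $R$. Goodearl \cite{go95} asked which monoids are obtained from regular rings. The \emph{realization problem for exchange rings} asks, in the same way, which conical refinement monoids are obtained from exchange rings (see \cite{ag17,we13}). For cancellative monoids this is a question about ordered groups, since the cancellative conical refinement monoids are the positive cones of the interpolation groups. Its classical instance is the case of the \emph{dimension groups}, which are the directed and unperforated interpolation groups. By the work of Elliott \cite{el76} and of Effros, Handelman and Shen \cite{ehs}, every countable dimension group is realized by a direct limit of finite products of matrix algebras. Goodearl and Handelman \cite{gh86} extended this result to cardinality $\aleph_1$.

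Several other classes of monoids have been realized since then. Ara, Bosa and Pardo \cite{abp20} realized all finitely generated conical refinement monoids by regular rings, and Ara, Bosa, Cantier, Pardo and Vilalta \cite{abcpv} recently did the same for the countable super adaptable monoids. All these monoids are unperforated, so the cancellative ones come from countable dimension groups. Ara and Goodearl \cite{ag17} treated some particular monoids that are not direct limits of finitely generated refinement monoids. Certain groups with torsion are also known to occur for unit-regular rings \cite{go95t}. We refer to \cite{ar09} and to the introduction of \cite{abcpv} for a fuller account.

The known obstructions to a general construction are due to Wehrung. He found dimension groups of cardinality $\aleph_2$ whose positive cones are not realized by any regular ring \cite{we98,we06}. Later, he proved \cite{we13} that even the \emph{simplicial} monoids $\mathbb{N}_0^{\,n}$ cannot be realized by exchange rings functorially with respect to all homomorphisms, nor by regular rings functorially with respect to embeddings. He asked \cite[Problem 6]{we13} whether they can be realized by exchange rings functorially with respect to embeddings. In the same paper he obtained an exchange ring of cardinality $\aleph_3$ whose monoid is the positive cone of a dimension group and is not realized by any regular ring. As far as we know, it has remained undecided whether exchange rings realize all dimension groups, and whether they realize all countable interpolation groups.

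Our main result, Proposition \ref{main}, solves the realization problem for exchange rings in the whole cancellative case. \emph{For every field $k$ and every interpolation group with order-unit $(G,u)$, there is an exchange $k$-algebra $R(G,u)$ of stable rank one such that $V(R(G,u))\cong G^+$, with the class of the ring corresponding to $u$.} Hence the ordered $K_0$-groups of the exchange rings of stable rank one are exactly the interpolation groups with order-unit. Moreover, $R(G,u)$ depends functorially on $(G,u)$ with respect to embeddings. So Wehrung's question has a positive answer, not only for simplicial monoids but for all cancellative conical refinement monoids.

The alphabet used in the construction is modeled on the one in Oliveira's work \cite{ol21} on regular semigroups weakly generated by idempotents. A sandwich element in a regular semigroup has to be chosen, and so does the idempotent in the definition of an exchange ring. Oliveira provides for all choices in advance, by means of a recursively defined alphabet. Each new letter is a tuple of earlier letters and stands for the element that they require, and each letter depends only on a finite set of letters, its \emph{ground}. Products are then reduced to \emph{mountains} by \emph{uplifting rivers}. We use linear representations of a similar alphabet, in which the letters carry weights in $G^+$. Because grounds are finite, the weight of the letter needed to solve an exchange problem is subject to only finitely many inequalities, and interpolation provides such a weight. A letter is never affected by letters outside its ground, and this is why the cardinality of $G$ plays no role.

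The linear ingredients have their own history. The maps that we invert are analogues of Cohn's full matrices. Schofield \cite{sc85} developed the localization of a hereditary algebra at the maps that are full for a real-valued rank function. In \cite{sc07} he described the projective modules over a universal localization through a class of modules closed under submodules and extensions; our positive representations are modeled on that class. Our null representations are King's semistable representations \cite{ki94}, with the weight taking values in $G$. Facchini and Herbera \cite{fh00} used universal constructions of hereditary rings to determine the monoids of the semilocal rings. Finally, Lemma \ref{generic} is in the spirit of Rado's theorem on independent transversals \cite{ra42}. We do not use the theorems of these works, or those of \cite{ol21}, in our proofs.

Section 2 collects the facts that we do use. In Section 3 we define the alphabet and its representations, build a category of fractions $\cC(G,u)$, and show that weights survive the passage to fractions. The algebra $R(G,u)$ is an endomorphism ring in this category. In Section 4 we determine its projective modules, prove that it is an exchange ring of stable rank one, and draw the first consequences. Section 5 deals with functoriality, and Section 6 records the cases that our method leaves untouched.

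\section{Preliminaries}

Monoids are commutative. Rings have an identity, except in Corollary \ref{nonunital}. Maps are written on the left of their arguments.

Let $G$ be a partially ordered abelian group with positive cone $G^+$. An element $u\in G^+$ is an \emph{order-unit} if every element of $G$ lies below some multiple of $u$. A homomorphism $(G,u)\to(G',u')$ is \emph{positive} if it maps $G^+$ into $G'^+$, and \emph{normalized} if it maps $u$ to $u'$. A nonzero group with order-unit is \emph{simple} if all its nonzero positive elements are order-units.

The group $G$ is an \emph{interpolation group} if, whenever $A$ and $B$ are nonempty finite subsets of $G$ with $a\leq b$ for all $a\in A$ and $b\in B$, there is $c\in G$ with $a\leq c\leq b$ for all $a\in A$ and $b\in B$. This happens if and only if $G^+$ is a refinement monoid \cite[Propositions 2.1 and 2.2]{go86}. Every cancellative conical monoid is the positive cone of a partial order on its Grothendieck group, and an embedding between two such monoids extends to an injective positive homomorphism between the groups.

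A ring $R$ has \emph{stable rank one} if $aR+bR=R$ implies that $a+by$ is a unit for some $y\in R$. In this case $V(R)$ is cancellative \cite{ev73}, and so it is the positive cone of $K_0(R)$. A ring is \emph{clean} if each of its elements is the sum of an idempotent and a unit. We need three results of Nicholson \cite[Section 1]{ni77}: clean rings are exchange rings; in an exchange ring, idempotents lift modulo every ideal; and, in an exchange ring, every ideal not contained in the Jacobson radical contains a nonzero idempotent.

An idempotent endomorphism $e$ in a category \emph{splits} if $e=\alpha\beta$ for some morphisms with $\beta\alpha=1$. Let $P$ be an object of an additive category in which all idempotents split. It is a standard fact that $\Hom(P,-)$ is then an equivalence from the category of direct summands of the objects $P^n$ to the category of finitely generated projective right $\End(P)$-modules.

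Now let $\cP$ be an essentially small additive $k$-linear category, and let $\Sigma$ be a class of morphisms of $\cP$ with the following properties:
\begin{itemize}
\item[(F1)] $\Sigma$ contains the isomorphisms and is closed under composition.
\item[(F2)] For $s:X\to Y$ in $\Sigma$ and any $f:X\to T$, there are $t:T\to W$ in $\Sigma$ and $f':Y\to W$ such that $f's=tf$.
\item[(F3)] If $fs=0$ with $s\in\Sigma$, then $tf=0$ for some $t\in\Sigma$.
\end{itemize}
Then $\Sigma$ admits a calculus of left fractions \cite[Chapter I, Sections 2 and 3]{gz67}. The category $\cP[\Sigma^{-1}]$, obtained by universally inverting $\Sigma$, has the same objects as $\cP$. It is additive and $k$-linear, and so is the canonical functor $f\mapsto[f]$. Every morphism $X\to Y$ of $\cP[\Sigma^{-1}]$ has the form $[s]^{-1}[f]$, with $f:X\to W$ in $\cP$ and $s:Y\to W$ in $\Sigma$, and finitely many morphisms with the same codomain can be written with the same $s$. Further, $[f]=[f']$ if and only if $tf=tf'$ for some $t\in\Sigma$.

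\section{A category of fractions $\cC(G,u)$}

In this section and in the next one, we fix a field $k$, a partially ordered abelian group $G$, and an element $u\in G^+$. We assume that $u$ is an order-unit, or that $G$ has interpolation, only where we say so. We first define the letters and their representations. Then we single out the morphisms to be inverted and check that they admit a calculus of fractions.

Let $1$ be a new symbol. Writing $A^*$ for the set of all words on a set $A$, including the empty word, we define
$$\Gamma_0=\{1\}\qquad\mbox{and}\qquad\Gamma_i=\{1\}\cup\left(G^+\times\mathbb{N}_0\times\Gamma_{i-1}^*\right)\quad\mbox{for } i\geq 1\,.$$
These sets form an increasing chain. The elements of their union $\Gamma$ are the \emph{letters}, and the \emph{height} of a letter $g$ is the least $i$ such that $g\in\Gamma_i$. A letter $g=(a,n,h_1\cdots h_r)$ has \emph{weight} $\om(g)=a$ and \emph{entries} $h_1,\ldots,h_r$, all of smaller height than $g$. The number $n$ only serves to provide infinitely many letters with the same weight and the same entries. The letter $1$ has weight $\om(1)=u$ and no entries.

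The \emph{ground} $\epsilon(g)$ of a letter $g$ is defined recursively as the union of $\{g\}$ with the grounds of the entries of $g$. It is a finite set. We call a set $E\subseteq\Gamma$ \emph{closed} if it is finite and contains the entries of each of its letters. Grounds are closed, and so are finite unions of closed sets.

A \emph{representation} $X$ consists of a finite-dimensional $k$-vector space $X(g)$ and a linear map
$$\xi_g:X^\partial(g)\to X(g)\,,\qquad\mbox{where }\; X^\partial(g)=X(h_1)\oplus\cdots\oplus X(h_r)\,,$$
for each letter $g$ with entries $h_1,\ldots,h_r$. If $g$ has no entries, then $X^\partial(g)=0$. In other words, $X$ is a representation of the quiver with vertex set $\Gamma$ that has one arrow $h_j\to g$ for each position $j$ in the word of $g$. Morphisms are those of quiver representations, so kernels, images and cokernels are computed letter by letter.

We say that $X$ is \emph{based on} a closed set $E$ if the structure map $\xi_g$ is bijective for all $g\notin E$. Then $X$ is also based on every larger closed set. By induction on the height, $X$ is generated by the spaces $X(h)$ with $h\in E$, and it is determined up to isomorphism by its restriction to $E$. Let $\cA$ be the category of all representations that are based on some closed set.

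Let $f:X\to Y$ be a morphism between representations based on $E$. For $g\notin E$, the structure maps identify the linear map $X^\partial(g)\to Y^\partial(g)$ with the linear map $X(g)\to Y(g)$. Hence the kernel, the image and the cokernel of $f$ are based on $E$, and $\cA$ is an essentially small abelian category. A \emph{subobject} will always be a subrepresentation that belongs to $\cA$. Finite sums, finite intersections, images and preimages of subobjects are again subobjects.

The \emph{weight} of $X\in\cA$ is the element
$$\om(X)=\sum_{g\in\Gamma}\delta_g(X)\,\om(g)\in G\,,\qquad\mbox{where }\;\delta_g(X)=\dim X(g)-\dim X^\partial(g)\,.$$
The sum is finite because $X$ is based on a closed set. Each $\delta_g$ is additive on short exact sequences, and therefore so is $\om$. In particular,
\begin{equation}\label{modular}
\om(Z_1)+\om(Z_2)=\om(Z_1+Z_2)+\om(Z_1\cap Z_2)
\end{equation}
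for any two subobjects $Z_1$ and $Z_2$ of $X$.

Let $X$ be based on $E$ and let $Z$ be a subobject of $X$. We denote by $Z_E$ the subrepresentation of $Z$ generated by the spaces $Z(h)$ with $h\in E$. The first lemma shows that letters outside $E$ can only increase the weight of a subobject.

\begin{lem}\label{ground}
Let $X$ be based on $E$ and let $Z$ be a subobject of $X$.
\begin{itemize}
\item[$(i)$] If $g\notin E$, then $\delta_g(Z)\geq 0$, with equality if and only if $Z(g)=\xi_g(Z^\partial(g))$.
\item[$(ii)$] $Z_E$ is based on $E$, and $\om(Z)=\om(Z_E)+\sum_{g\notin E}\delta_g(Z)\,\om(g)\geq\om(Z_E)$.
\item[$(iii)$] The subobjects of $X$ based on $E$ have only finitely many weights.
\end{itemize}
\end{lem}

\begin{proof}
For $g\notin E$, the structure map at $g$ of any subrepresentation of $X$ is injective, being the restriction of a bijection. This gives $(i)$. The structure map of $Z_E$ at such a letter is also surjective, since $Z_E$ is generated at the letters of $E$. So $Z_E$ is based on $E$. As $Z_E$ and $Z$ agree on the closed set $E$, we have $\delta_g(Z_E)=\delta_g(Z)$ for $g\in E$, and $(ii)$ follows. Finally, the weight of a subobject based on $E$ is determined by its dimensions at the letters of $E$, and these are bounded by the dimensions of $X$.
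\end{proof}

We call $X\in\cA$ \emph{positive} if $\om(Z)\geq 0$ for all subobjects $Z$ of $X$, and \emph{null} if it is positive and $\om(X)=0$. Let $\cP$ be the full subcategory of $\cA$ formed by the positive representations.

The basic examples come from the letters. For $g\in\Gamma$, let $P_g(h)$ be the vector space with basis the paths from $g$ to $h$ in the quiver, with the arrows acting by prolonging paths. There are finitely many such paths, because they lie in $\epsilon(h)$ and heights increase along arrows. For each $y\in X(g)$ there is a unique morphism $P_g\to X$ that sends the trivial path to $y$. A nontrivial path has a unique last arrow, so the structure maps of $P_g$ are bijective except at $g$, where $P_g^\partial(g)=0$ and $P_g(g)=k$. Thus $P_g$ is based on $\epsilon(g)$ and
$$\om(P_g)=\om(g)\,.$$
All structure maps of $P_g$ are injective. Hence $\delta_h(Z)\geq 0$ for all letters $h$ and all subobjects $Z$ of $P_g$, and $P_g$ is positive.

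\begin{lem}\label{positive}
\begin{itemize}
\item[$(i)$] $\cP$ is closed in $\cA$ under subobjects and extensions, and hence under finite direct sums.
\item[$(ii)$] If $N$ is a null subobject of $X\in\cP$, then $X/N\in\cP$.
\item[$(iii)$] The image of a morphism from a null representation to a positive representation is null.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$. Closure under subobjects is clear. If $X'$ and $X/X'$ are positive and $Z$ is a subobject of $X$, then $\om(Z)=\om(Z\cap X')+\om((Z+X')/X')\geq 0$.

$(ii)$. A subobject of $X/N$ has the form $Z/N$, and $\om(Z/N)=\om(Z)\geq 0$.

$(iii)$. Let $f:N\to X$ be such a morphism. Then $f(N)$ is positive by $(i)$, and $0\leq\om(f(N))=-\om(\ker f)\leq 0$.
\end{proof}

A morphism $f:X\to Y$ of $\cP$ is \emph{dense} if $\om(Z)\geq\om(Y)$ for every subobject $Z$ of $Y$ that contains $f(X)$. It is \emph{full} if it is dense and $\om(X)=\om(Y)$. Let $\Sigma$ be the class of all full morphisms.

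\begin{lem}\label{full}
A morphism $f:X\to Y$ of $\cP$ is full if and only if its kernel and its cokernel in $\cA$ are null. In this case $\om(f(X))=\om(Y)$.
\end{lem}

\begin{proof}
If $f$ is full, then
$$\om(Y)\leq\om(f(X))=\om(X)-\om(\ker f)\leq\om(X)=\om(Y)\,.$$
So $\om(f(X))=\om(Y)$, the kernel is null, and the cokernel has weight $0$. A subobject $Z/f(X)$ of the cokernel has weight $\om(Z)-\om(Y)\geq 0$, and thus the cokernel is null too. Conversely, if the kernel and the cokernel are null, then $\om(X)=\om(f(X))=\om(Y)$, and $\om(Z)=\om(Y)+\om(Z/f(X))\geq\om(Y)$ for every subobject $Z$ that contains $f(X)$.
\end{proof}

\begin{prop}\label{fractions}
The class $\Sigma$ satisfies {\rm (F1)}, {\rm (F2)} and {\rm (F3)} in $\cP$.
\end{prop}

\begin{proof}
(F1). Isomorphisms are full. Let $s:X\to Y$ and $t:Y\to T$ be full, and let $c$ be the common weight of $X$, $Y$ and $T$. Take a subobject $Z$ of $T$ containing $ts(X)$. Then $t^{-1}(Z)$ contains $s(X)$, and $t$ maps $t^{-1}(Z)$ onto $Z\cap t(Y)$ with the null kernel $\ker t$. Hence
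$$\om(Z\cap t(Y))=\om(t^{-1}(Z))\geq c\,.$$
Also $\om(Z+t(Y))\geq c=\om(t(Y))$, because $t$ is full. Now \eqref{modular} gives $\om(Z)\geq c$, and $ts$ is full.

(F2). Let $s:X\to Y$ be full and let $f:X\to T$ be a morphism of $\cP$. Let $W$ be the cokernel in $\cA$ of the morphism $X\to Y\oplus T$ with components $s$ and $-f$. The canonical morphisms $f':Y\to W$ and $t:T\to W$ satisfy
$$f's=tf\,,\qquad\ker t=f(\ker s)\qquad\mbox{and}\qquad\coker t\cong\coker s\,.$$
By Lemmas \ref{full} and \ref{positive}.$(iii)$, both $\ker t$ and $\coker t$ are null. The representation $W$ has the subobject $t(T)\cong T/\ker t$, with quotient $\coker t$. So $W$ is positive by Lemma \ref{positive}.$(i)$ and $(ii)$, and $t$ is full by Lemma \ref{full}.

(F3). Let $s:X\to Y$ be full and let $f:Y\to T$ satisfy $fs=0$. Then $f$ factors through the null representation $\coker s$, and so $f(Y)$ is null. Hence $T/f(Y)$ is positive, the quotient morphism $t:T\to T/f(Y)$ is full, and $tf=0$.
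\end{proof}

We can now define
$$\cC=\cC(G,u)=\cP[\Sigma^{-1}]\qquad\mbox{and}\qquad R(G,u)=\End_{\cC}(P_1)\,.$$
In the language of \cite{ol21}, condition (F2) uplifts a river $Y\leftarrow X\to T$ to a ridge $Y\to W\leftarrow T$. By repeated uplifting, every zigzag that represents a morphism of $\cC$ becomes a single mountain $[s]^{-1}[f]$. The category $\cP$ has at most $|k|+|G|+\aleph_0$ isomorphism classes, and its morphism spaces are finite-dimensional. Counting mountains, we get
\begin{equation}\label{size}
|R(G,u)|\leq|k|+|G|+\aleph_0\,.
\end{equation}

Unlike those of \cite{ol21}, our mountains are not unique. They are nevertheless enough to show that inverting $\Sigma$ does not identify objects of different weights.

\begin{lem}\label{split}
Let $\alpha:X\to Y$ be a right invertible morphism of $\cC$.
\begin{itemize}
\item[$(i)$] $\om(X)\geq\om(Y)$.
\item[$(ii)$] If $\alpha=[f]$ for a morphism $f$ of $\cP$, then $f$ is dense.
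\item[$(iii)$] If $\om(X)=\om(Y)$, then $\alpha$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
Full morphisms preserve weights and become invertible in $\cC$. So, after composing $\alpha$ with its denominator, we may assume in all three statements that $\alpha=[f]$.

$(i)$. Let $[s]^{-1}[q]$ be a right inverse of $[f]$, where $s:X\to X'$ is full and $q:Y\to X'$. By (F2), there are a full morphism $t:Y\to Y'$ and a morphism $f':X'\to Y'$ with $f's=tf$. Then
$$[f'q]=[t][f][s]^{-1}[q]=[t]\,.$$
After composing $f'$ and $t$ with a suitable full morphism, we may assume that $f'q=t$. Thus $f'(X')$ contains $t(Y)$. Since $X'$ is positive and $t$ is full,
$$\om(X)=\om(X')\geq\om(f'(X'))\geq\om(Y')=\om(Y)\,.$$

$(ii)$. If $Z$ is a subobject of $Y$ containing $f(X)$, then $f$ factors through the inclusion $Z\to Y$. So this inclusion is right invertible in $\cC$, and $\om(Z)\geq\om(Y)$ by $(i)$.

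$(iii)$. In this case $f$ is full by $(ii)$.
\end{proof}

\section{The structure of $R(G,u)$}

So far we have not used the fact that $\Gamma$ contains letters with arbitrary weights and arbitrary entries. We now use it to produce full morphisms. The following example shows the simplest case.

\medskip
\noindent{\bf Example 1}: Let $g=(u,0,11)$, a letter with two entries equal to $1$. The two arrows from $1$ to $g$ give two morphisms $p',p'':P_g\to P_1$. Let $Z$ be a subobject of $P_1$ containing the image of one of them. If $Z(1)\neq 0$, then $Z=P_1$. If $Z(1)=0$, then $\delta_g(Z)=\dim Z(g)\geq 1$. In both cases $\om(Z)\geq u$. Hence $p'$ and $p''$ are full, and the letter $g$ contributes the unit $[p''][p']^{-1}$ to $R(G,u)$.\hfill\qed
\medskip

In general, let $E$ be a closed set, let $Y_1,\ldots,Y_m\in\cP$ be based on $E$, and let $a_1,\ldots,a_m\in G^+$. For each $i$, choose a finite list of vectors
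$$y_{ij}\in Y_i(h_{ij})\,,\qquad h_{ij}\in E\,,\quad 1\leq j\leq r_i\,,$$
that contains a basis of $Y_i(h)$ for every $h\in E$. Since $E$ is finite, we can choose distinct numbers $n_1,\ldots,n_m$ such that none of the letters
$$g_i=(a_i,n_i,h_{i1}\cdots h_{ir_i})$$
belongs to $E$. Let $p_i:P_{g_i}\to Y_i$ be the morphism that sends the trivial path to
$$y_i=\xi_{g_i}(y_{i1},\ldots,y_{ir_i})\in Y_i(g_i)\,.$$
We call $p_1,\ldots,p_m$ \emph{generic morphisms over $E$, of weights} $a_1,\ldots,a_m$. They do not depend on the representation $X$ or on the morphisms $f_i$ of the next lemma. We shall therefore be able to apply that lemma more than once to the same $p_i$.

\begin{lem}\label{generic}
Let $p_i:P_{g_i}\to Y_i$, for $1\leq i\leq m$, be generic morphisms over $E$ of weights $a_i$. Let $X\in\cP$ be based on $E$, and let $f_i:Y_i\to X$ be morphisms. Assume that $\om(X)=a_1+\cdots+a_m$ and that
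\begin{equation}\label{hall}
\om(Z)\geq\sum_{i\,:\;f_i(Y_i)\subseteq Z}a_i
\end{equation}
for every subobject $Z$ of $X$ based on $E$. Then the morphism
$$(f_1p_1,\ldots,f_mp_m):P_{g_1}\oplus\cdots\oplus P_{g_m}\to X$$
is full.
\end{lem}

\begin{proof}
The domain and the codomain are positive and have the same weight, so we only have to prove density. Let $Z$ be any subobject of $X$ that contains the image. Then $f_i(y_i)\in Z(g_i)$ for all $i$.

Suppose that $\delta_{g_i}(Z)=0$ for some $i$. By Lemma \ref{ground}.$(i)$, the vector
$$f_i(y_i)=\xi_{g_i}\big(f_i(y_{i1}),\ldots,f_i(y_{ir_i})\big)$$
belongs to $\xi_{g_i}(Z^\partial(g_i))$. The structure map of $X$ at $g_i$ is injective, and so $f_i(y_{ij})\in Z(h_{ij})=Z_E(h_{ij})$ for all $j$. The vectors $y_{ij}$ generate $Y_i$, whence $f_i(Y_i)\subseteq Z_E$.

Let $I=\{i\,|\;f_i(Y_i)\subseteq Z_E\}$. We have just seen that $\delta_{g_i}(Z)\geq 1$ for all $i\notin I$. The letters $g_i$ are distinct and lie outside $E$. Hence Lemma \ref{ground} and the hypothesis \eqref{hall}, applied to $Z_E$, give
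$$\om(Z)\geq\om(Z_E)+\sum_{i\notin I}a_i\geq\sum_{i\in I}a_i+\sum_{i\notin I}a_i=\om(X)\,,$$
as required.
\end{proof}

For $m=1$, the lemma says that $f_1p_1$ is full whenever $f_1$ is dense and $a_1=\om(X)$. Surjective morphisms are dense, and this already classifies the objects of $\cC$.

\begin{prop}\label{iso}
Two objects of $\cC$ are isomorphic if and only if they have the same weight. The weights of the objects of $\cC$ are precisely the elements of $G^+$.
\end{prop}

\begin{proof}
Isomorphic objects have the same weight by Lemma \ref{split}.$(i)$. Conversely, let $\om(X)=\om(Y)=c$, and choose a closed set $E$ on which both $X$ and $Y$ are based. Let $p:P_g\to X\oplus Y$ be a generic morphism over $E$ of weight $c$. Applying Lemma \ref{generic} to each of the two projections of $X\oplus Y$, we obtain full morphisms $P_g\to X$ and $P_g\to Y$. So $X\cong Y$ in $\cC$. Finally, positive representations have weights in $G^+$, and each $a\in G^+$ is the weight of $P_g$ for $g=(a,0,1)$.
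\end{proof}

To pass from objects to projective modules, we must check that $\cC$ has no further direct summands.

\begin{lem}\label{idempotents}
All idempotents split in $\cC$.
\end{lem}

\begin{proof}
Let $e=[s]^{-1}[f]$ be an idempotent of $\End_{\cC}(Y)$, where $f,s:Y\to X$ and $s$ is full. Put $c=\om(Y)=\om(X)$. Using a common denominator, write
$$e\,[s]^{-1}=[t]^{-1}[q_1]\qquad\mbox{and}\qquad(1-e)[s]^{-1}=[t]^{-1}[q_2]\,,$$
where $t:Y\to T$ is full and $q_1,q_2:X\to T$. Then
$$[q_1(s-f)]=[t]\,e(1-e)=0\qquad\mbox{and}\qquad[q_2f]=[t](1-e)e=0\,.$$
After composing $t$, $q_1$ and $q_2$ with a suitable full morphism, we may assume that $q_1(s-f)=0$ and $q_2f=0$ in $\cP$. Since $s=(s-f)+f$, the subobject $\ker q_1+\ker q_2$ contains $s(Y)$, and so its weight is at least $c$. By \eqref{modular} and the positivity of $X$, we get $\om(\ker q_1)+\om(\ker q_2)\geq c$. Therefore the positive representations $X_i=q_i(X)$ satisfy
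$$\om(X_1\oplus X_2)=2c-\om(\ker q_1)-\om(\ker q_2)\leq c\,.$$

The morphisms $e=[t]^{-1}[q_1][s]$ and $1-e=[t]^{-1}[q_2][s]$ factor through $X_1$ and $X_2$, respectively. Write $e=\alpha_1\beta_1$ and $1-e=\alpha_2\beta_2$, with $\beta_i:Y\to X_i$ and $\alpha_i:X_i\to Y$. The morphism $\beta:Y\to X_1\oplus X_2$ with components $\beta_i$ is a right inverse of $\alpha=(\alpha_1,\alpha_2)$. By Lemma \ref{split}.$(i)$ we have $\om(X_1\oplus X_2)=c$, and by Lemma \ref{split}.$(iii)$ the morphism $\alpha$ is invertible. Thus $\beta\alpha=1$ and, in particular, $\beta_1\alpha_1=1$.
\end{proof}

\begin{prop}\label{monoid}
Let $u$ be an order-unit of $G$, and put $R=R(G,u)$. There is an isomorphism $V(R)\to G^+$ that sends the class of $\Hom_{\cC}(P_1,X)$ to $\om(X)$, for each object $X$ of $\cC$. In particular, it sends the class of $R$ to $u$.
\end{prop}

\begin{proof}
Given $X$, choose $n\geq 1$ with $\om(X)\leq nu$. By Proposition \ref{iso}, there is an object $Y$ of weight $nu-\om(X)$, and $X\oplus Y\cong P_1^n$. So every object is a direct summand of some $P_1^n$. By Lemma \ref{idempotents}, the functor $\Hom_{\cC}(P_1,-)$ is an equivalence from $\cC$ to the category of finitely generated projective right $R$-modules. The result now follows from Proposition \ref{iso} and the additivity of $\om$.
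\end{proof}

We turn to the ring-theoretic properties, which we prove for all endomorphism rings of $\cC$. The first one needs a single new letter.

\begin{prop}\label{sr}
For every object $Y$, the ring $\End_{\cC}(Y)$ has stable rank one.
\end{prop}

\begin{proof}
Let $S=\End_{\cC}(Y)$ and suppose that $aS+bS=S$. Write $a=[s]^{-1}[f']$ and $b=[s]^{-1}[f'']$, where $f',f'',s:Y\to X$ and $s$ is full. The morphism $(f',f''):Y\oplus Y\to X$ is right invertible in $\cC$, and so it is dense by Lemma \ref{split}.$(ii)$.

Choose a closed set $E$ on which $X$ and $Y$ are based. Let $p:P_g\to Y\oplus Y$ be a generic morphism over $E$ of weight $\om(Y)=\om(X)$, with components $p'$ and $p''$. We apply Lemma \ref{generic} to $(f',f'')$ and to the first projection of $Y\oplus Y$. It shows that $f'p'+f''p''$ and $p'$ are both full. For $y=[p''][p']^{-1}\in S$, the element
$$a+by=[s]^{-1}\,[f'p'+f''p'']\,[p']^{-1}$$
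is then a unit.
\end{proof}

The second property needs two new letters, and we use interpolation to find their weights.

\begin{prop}\label{clean}
If $G$ is an interpolation group, then $\End_{\cC}(Y)$ is a clean ring for every object $Y$.
\end{prop}

\begin{proof}
Let $x=[s]^{-1}[f]\in\End_{\cC}(Y)$, where $f,s:Y\to X$ and $s$ is full. Put $c=\om(Y)=\om(X)$, $f_1=f-s$ and $f_2=f$, so that
$$x-1=[s]^{-1}[f_1]\qquad\mbox{and}\qquad x=[s]^{-1}[f_2]\,.$$
Choose a closed set $E$ on which $X$ and $Y$ are based. For $i=1,2$, let $\cZ_i$ be the set of all subobjects of $X$ that are based on $E$ and contain $f_i(Y)$. Both sets contain $X$.

If $Z_1\in\cZ_1$ and $Z_2\in\cZ_2$, then $Z_1+Z_2$ contains $s(Y)$, because $s=f_2-f_1$. Hence $\om(Z_1+Z_2)\geq c$. As $\om(Z_1\cap Z_2)\geq 0$, equation \eqref{modular} gives
$$c-\om(Z_2)\leq\om(Z_1)\,.$$
By Lemma \ref{ground}.$(iii)$, each side of this inequality takes only finitely many values. So there is $a_1\in G$ such that
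$$c-\om(Z_2)\leq a_1\leq\om(Z_1)\qquad\mbox{for all } Z_1\in\cZ_1\mbox{ and } Z_2\in\cZ_2\,.$$
Taking $Z_1=Z_2=X$, we see that $0\leq a_1\leq c$. Put $a_2=c-a_1\in G^+$.

We claim that $f_1$, $f_2$, $a_1$ and $a_2$ satisfy \eqref{hall}. Let $Z$ be a subobject of $X$ based on $E$. If $Z$ lies in neither $\cZ_1$ nor $\cZ_2$, we only need $\om(Z)\geq 0$, which holds because $X$ is positive. If $Z\in\cZ_i$, then $\om(Z)\geq a_i$ by the choice of $a_1$. If $Z$ lies in both sets, then it contains $s(Y)$, and $\om(Z)\geq c=a_1+a_2$. The claim is proved.

Let $p_i:P_{g_i}\to Y$, for $i=1,2$, be generic morphisms over $E$ of weights $a_i$, and put $Q=P_{g_1}\oplus P_{g_2}$. By Lemma \ref{generic}, the morphism
$$q=(f_1p_1,f_2p_2):Q\to X$$
is full. We apply the same lemma again, with $Y$ in the place of $X$ and with the identity of $Y$ in the place of both $f_1$ and $f_2$. Condition \eqref{hall} now holds because $Y$ is positive of weight $a_1+a_2$. So $p=(p_1,p_2):Q\to Y$ is full too.

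Let $\pi$ be the idempotent endomorphism of $Q$ that projects onto $P_{g_1}$ along $P_{g_2}$, and set $e=[p][\pi][p]^{-1}$. Then $e$ is an idempotent of $\End_{\cC}(Y)$ with $e[p_1]=[p_1]$ and $e[p_2]=0$. Consequently,
$$(x-e)[p]=\big((x-1)[p_1],\;x[p_2]\big)=[s]^{-1}[q]\,.$$
Since $[p]$, $[s]$ and $[q]$ are invertible, $x-e$ is a unit.
\end{proof}

Putting these results together, we obtain the main result of the paper.

\begin{prop}\label{main}
Let $(G,u)$ be a partially ordered abelian group with order-unit, and let $k$ be a field. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is an interpolation group.
\item[$(ii)$] There is a clean $k$-algebra $R$ of stable rank one with $(V(R),[R])\cong(G^+,u)$.
\item[$(iii)$] There is an exchange ring $R$ of stable rank one with $(K_0(R),[R])\cong(G,u)$ as ordered groups with order-unit.
\item[$(iv)$] There is an exchange ring $R$ with $V(R)\cong G^+$.
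\end{itemize}
When they hold, one can take $R=R(G,u)$.
\end{prop}

\begin{proof}
Propositions \ref{monoid}, \ref{sr} and \ref{clean} show that $(i)$ implies $(ii)$, with $R=R(G,u)$. Clean rings are exchange rings, and $G$ is the Grothendieck group of $G^+$ because it has an order-unit. So $(ii)$ implies $(iii)$. For a ring of stable rank one, $V(R)$ is isomorphic to the positive cone of $K_0(R)$, whence $(iii)$ implies $(iv)$. Finally, $(iv)$ makes $G^+$ a refinement monoid, which is equivalent to $(i)$.
\end{proof}

In particular, every dimension group with order-unit is realized by an exchange ring, whatever its cardinality. We close this section with two further consequences.

\begin{cor}\label{simple}
Let $(G,u)$ be a simple interpolation group with order-unit, and let $k$ be a field. There is a simple clean $k$-algebra $S$ of stable rank one with $(K_0(S),[S])\cong(G,u)$.
\end{cor}

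\begin{proof}
Let $J$ be the Jacobson radical of $R=R(G,u)$, and put $S=R/J$. Then $S$ is clean, has stable rank one, and has zero radical. The natural map $V(R)\to V(S)$ is injective, as it is for every ring. It is also surjective: each ring $M_n(R)\cong\End_{\cC}(P_1^n)$ is clean, and so its idempotents lift modulo $M_n(J)$. Thus $(V(S),[S])\cong(G^+,u)$.

A nonzero ideal of $S$ contains a nonzero idempotent $e$. Since $G$ is simple, the class of $eS$ is an order-unit. So $S$ is isomorphic to a direct summand of some $(eS)^n$, which means that $SeS=S$. Hence $S$ is simple.
\end{proof}

The next result separates exchange rings from regular rings at $\aleph_2$, where \cite{we13} needed $\aleph_3$. Among the dimension groups, this is the least possible cardinal.

\begin{cor}\label{aleph}
There is an exchange ring $R$ of stable rank one and cardinality $\aleph_2$ such that $V(R)$ is the positive cone of a dimension group and is not isomorphic to $V(S)$ for any regular ring $S$. No ring of smaller cardinality has these properties.
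\end{cor}

\begin{proof}
By \cite{we98,we06}, there is a dimension group with order-unit $(G,u)$, of cardinality $\aleph_2$, such that $G^+$ is not isomorphic to $V(S)$ for any regular ring $S$. Take $R=R(G,u)$ over a countable field, so that $|R|\leq\aleph_2$ by \eqref{size}. On the other hand, the positive cone of a dimension group of cardinality at most $\aleph_1$ is realized by a regular ring \cite[Theorem 1.5]{gh86}. This proves the second statement, and it also shows that $|R|=\aleph_2$.
\end{proof}

\section{Some functorial properties of $R(G,u)$}

The proof of Proposition \ref{clean} chooses an interpolant, but the definition of $R(G,u)$ involves no choices, since the alphabet contains a letter for each possible one. We now show that this makes the construction functorial. The field $k$ remains fixed.

Let $\varphi:(G,u)\to(G',u')$ be an injective, positive and normalized homomorphism. We do not require that $\varphi$ reflect the order. Let $\Gamma$ and $\Gamma'$ be the two alphabets. We extend $\varphi$ to the letters recursively, by
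$$\varphi(1)=1\qquad\mbox{and}\qquad\varphi(a,n,h_1\cdots h_r)=\big(\varphi(a),n,\varphi(h_1)\cdots\varphi(h_r)\big)\,.$$
This map is injective, by induction on the height, and $\om(\varphi(g))=\varphi(\om(g))$ for all $g\in\Gamma$. The set $\varphi(\Gamma)$ contains the entries of each of its letters.

A representation $X$ over $\Gamma$ gives a representation $\varphi_*X$ over $\Gamma'$ as follows. On $\varphi(\Gamma)$ we copy the spaces and the structure maps of $X$. For $g\notin\varphi(\Gamma)$ we put, by recursion on the height,
$$(\varphi_*X)(g)=(\varphi_*X)^\partial(g)\,,$$
with the identity as structure map. Morphisms are extended in the same way. Each space $(\varphi_*X)(g)$ is a finite direct sum of spaces $X(h)$, naturally in $X$. Hence $\varphi_*$ is an exact $k$-linear functor. If $X$ is based on $E$, then $\varphi_*X$ is based on $\varphi(E)$ and
\begin{equation}\label{transport}
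\om(\varphi_*X)=\varphi(\om(X))\,.
\end{equation}

\begin{lem}\label{induce}
The functor $\varphi_*$ preserves positive representations and full morphisms. Thus it induces a $k$-linear functor $\varphi_*:\cC(G,u)\to\cC(G',u')$.
\end{lem}

\begin{proof}
Let $X$ be positive and based on $E$, and let $Z$ be a subobject of $\varphi_*X$. The restriction of $Z_{\varphi(E)}$ to $\varphi(\Gamma)$ is a copy of a subobject $Z_0$ of $X$ based on $E$. By Lemma \ref{ground}.$(ii)$,
$$\om(Z)\geq\om(Z_{\varphi(E)})=\varphi(\om(Z_0))\geq 0\,.$$
So $\varphi_*X$ is positive. By \eqref{transport}, the functor $\varphi_*$ also preserves null representations. Being exact, it preserves full morphisms by Lemma \ref{full}.
\end{proof}

Consider two representations over $\Gamma'$ whose structure maps are bijective outside $\varphi(\Gamma)$. By recursion on the height, each morphism between their restrictions to $\varphi(\Gamma)$ extends uniquely to $\Gamma'$. A path that ends in $\varphi(\Gamma)$ lies in $\varphi(\Gamma)$, so $\varphi_*P_g$ and $P_{\varphi(g)}$ have the same restriction. This gives the first of the isomorphisms
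\begin{equation}\label{canonical}
\varphi_*P_g\cong P_{\varphi(g)}\qquad\mbox{and}\qquad\psi_*\varphi_*X\cong(\psi\varphi)_*X\,.
\end{equation}
In the second one, $\psi$ is a further injective, positive and normalized homomorphism, and we use the restrictions to $\psi\varphi(\Gamma)$. By the uniqueness of the extensions, the second isomorphism is natural in $X$, and the two resulting identifications of $\psi_*\varphi_*P_g$ with $P_{\psi\varphi(g)}$ coincide.

\begin{prop}\label{functor}
The assignment $(G,u)\mapsto R(G,u)$ extends to a functor from the category of interpolation groups with order-unit, with injective positive normalized homomorphisms, to the category of clean $k$-algebras of stable rank one, with unital homomorphisms. The isomorphisms $V(R(G,u))\cong G^+$ of Proposition \ref{monoid} are natural.
\end{prop}

\begin{proof}
By Lemma \ref{induce} and the identification $\varphi_*P_1\cong P_1$, the functor $\varphi_*$ restricts to a unital algebra homomorphism $R(\varphi):R(G,u)\to R(G',u')$. Identities are clearly preserved, and the properties of \eqref{canonical} give $R(\psi\varphi)=R(\psi)R(\varphi)$.

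Let $e$ be an idempotent $n\times n$ matrix over $R(G,u)$, regarded as an endomorphism of $P_1^n$. It splits through some object $X$, and its class in $V(R(G,u))$ corresponds to $\om(X)$. The matrix $R(\varphi)(e)$ splits through $\varphi_*X$, so its class corresponds to $\varphi(\om(X))$ by \eqref{transport}. This is the required naturality.
\end{proof}

There is also a version without order-units. For a ring $S$ that may lack an identity, $V(S)$ is the monoid of equivalence classes of idempotent matrices over $S$. Following \cite{ar97}, $S$ is an exchange ring if, for each $x\in S$, there are an idempotent $e\in S$ and elements $y,z\in S$ with $e=xy=x+z-xz$. For rings with identity, these notions agree with the previous ones.

\begin{cor}\label{nonunital}
There is a functor $R^\circ$, from the category of cancellative conical refinement monoids with monoid embeddings to the category of exchange $k$-algebras not necessarily with identity, such that $V\circ R^\circ$ is naturally isomorphic to the identity.
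\end{cor}

\begin{proof}
Let $M$ be such a monoid, let $G$ be its Grothendieck group ordered by $G^+=M$, and let $\cC=\cC(G,0)$. Put
$$R^\circ(M)=\bigoplus_{g,h\in\Gamma}\Hom_{\cC}(P_g,P_h)\,,$$
with matrix multiplication. This algebra is the directed union of its subrings $\End_{\cC}(\bigoplus_{g\in E}P_g)$, for $E$ closed. These are clean by Proposition \ref{clean}, so $R^\circ(M)$ is an exchange ring.

By Lemma \ref{idempotents}, $V(R^\circ(M))$ is the monoid of isomorphism classes of direct summands of finite direct sums of objects $P_g$. Every element of $M$ is the weight of some $P_g$. So, by Proposition \ref{iso}, the weight is an isomorphism from this monoid onto $M$.

An embedding $M\to M'$ extends to an injective positive homomorphism $\varphi$ of the Grothendieck groups. The maps
$$\Hom(P_g,P_h)\to\Hom(P_{\varphi(g)},P_{\varphi(h)})$$
given by $\varphi_*$ and \eqref{canonical} combine into an algebra homomorphism $R^\circ(M)\to R^\circ(M')$, because $\varphi$ is injective on letters. Functoriality and naturality follow from \eqref{canonical} and \eqref{transport}, as in the proof of Proposition \ref{functor}.
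\end{proof}

Simplicial monoids are cancellative conical refinement monoids. Restricting Proposition \ref{functor} and Corollary \ref{nonunital} to them, we get a positive answer to \cite[Problem 6]{we13}, in both its unital and its non-unital form.

\begin{cor}
There is a functor $F$, from the category of simplicial monoids with order-unit and normalized embeddings to the category of exchange rings with identity, such that $V\circ F\cong\mathrm{id}$. The same holds for simplicial monoids with arbitrary embeddings, if rings without identity are allowed.
\end{cor}

By the results of \cite{we13} recalled in the introduction, Proposition \ref{functor} becomes false if we admit all positive normalized homomorphisms, and also if we require the rings to be regular. In both cases it already fails for the simplicial monoids.

\section{Some questions for further research}

We have not solved the realization problem for exchange rings when the monoid is not cancellative. Our definition of $\om(X)$ uses subtraction, and Proposition \ref{iso} makes any two objects with the same weight in the Grothendieck group isomorphic. For a general conical refinement monoid $M$, one could look for a smaller class of representations, closed under subobjects and extensions, with an additive weight in $M$ itself. The difficulty is that the differences $\om(Z_i)-a_i$ arising in Proposition \ref{clean} would no longer be determined. They would have to be chosen so as to respect all the relations \eqref{modular}, and we do not know whether refinement is enough for this.

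Our results also do not decide whether every countable interpolation group with order-unit is realized by a regular ring. The algebras $R(G,u)$ are not regular in general, by Corollary \ref{aleph}. The same corollary shows that a construction of regular rings would have to use a bound on the cardinality of $G$, which ours never does.

\begin{thebibliography}{99}

\bibitem{ar97} P. Ara, Extensions of exchange rings, \emph{J. Algebra} \textbf{197} (1997), 409--423.

\bibitem{ar09} P. Ara, The realization problem for von Neumann regular rings, in \emph{Ring Theory 2007}, World Scientific, 2009; arXiv:0802.1872.

\bibitem{abcpv} P. Ara, J. Bosa, L. Cantier, E. Pardo and E. Vilalta, Super adaptable graphs and the realization problem, arXiv:2609.21420 (2026).

\bibitem{abp20} P. Ara, J. Bosa and E. Pardo, The realization problem for finitely generated refinement monoids, \emph{Selecta Math. (N.S.)} \textbf{26} (2020), Paper 33.

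\bibitem{ag17} P. Ara and K. R. Goodearl, The realization problem for some wild monoids and the Atiyah problem, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 5665--5710.

\bibitem{agop} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, Separative cancellation for projective modules over exchange rings, \emph{Israel J. Math.} \textbf{105} (1998), 105--137.

\bibitem{be74} G. M. Bergman, Coproducts and some universal ring constructions, \emph{Trans. Amer. Math. Soc.} \textbf{200} (1974), 33--88.

\bibitem{bd78} G. M. Bergman and W. Dicks, Universal derivations and universal ring constructions, \emph{Pacific J. Math.} \textbf{79} (1978), 293--337.

\bibitem{ehs} E. G. Effros, D. E. Handelman and C.-L. Shen, Dimension groups and their affine representations, \emph{Amer. J. Math.} \textbf{102} (1980), 385--407.

\bibitem{el76} G. A. Elliott, On the classification of inductive limits of sequences of semisimple finite-dimensional algebras, \emph{J. Algebra} \textbf{38} (1976), 29--44.

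\bibitem{ev73} E. G. Evans, Jr., Krull--Schmidt and cancellation over local rings, \emph{Pacific J. Math.} \textbf{46} (1973), 115--121.

\bibitem{fh00} A. Facchini and D. Herbera, $K_0$ of a semilocal ring, \emph{J. Algebra} \textbf{225} (2000), 47--69.

\bibitem{gz67} P. Gabriel and M. Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem{go86} K. R. Goodearl, \emph{Partially Ordered Abelian Groups with Interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem{go95} K. R. Goodearl, Von Neumann regular rings and direct sum decomposition problems, in \emph{Abelian Groups and Modules (Padova, 1994)}, Kluwer, 1995, 249--255.

\bibitem{go95t} K. R. Goodearl, Torsion in $K_0$ of unit-regular rings, \emph{Proc. Edinburgh Math. Soc.} \textbf{38} (1995), 331--341.

\bibitem{gh86} K. R. Goodearl and D. E. Handelman, Tensor products of dimension groups and $K_0$ of unit-regular rings, \emph{Canad. J. Math.} \textbf{38} (1986), 633--658.

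\bibitem{ki94} A. D. King, Moduli of representations of finite dimensional algebras, \emph{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.

\bibitem{ni77} W. K. Nicholson, Lifting idempotents and exchange rings, \emph{Trans. Amer. Math. Soc.} \textbf{229} (1977), 269--278.

\bibitem{ol21} L. Oliveira, Regular semigroups weakly generated by idempotents, arXiv:2112.11310 (2021).

\bibitem{ra42} R. Rado, A theorem on independence relations, \emph{Quart. J. Math. Oxford} \textbf{13} (1942), 83--89.

\bibitem{sc85} A. H. Schofield, \emph{Representations of Rings over Skew Fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge Univ. Press, 1985.

\bibitem{sc07} A. H. Schofield, Universal localisations of hereditary rings, arXiv:0708.0257 (2007).

\bibitem{we98} F. Wehrung, Non-measurability properties of interpolation vector spaces, \emph{Israel J. Math.} \textbf{103} (1998), 177--206.

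\bibitem{we06} F. Wehrung, A $K_0$-avoiding dimension group with an order-unit of index two, \emph{J. Algebra} \textbf{301} (2006), 728--747.

\bibitem{we13} F. Wehrung, Lifting defects for nonstable $K_0$-theory of exchange rings and C*-algebras, \emph{Algebr. Represent. Theory} \textbf{16} (2013), 553--589; arXiv:1101.4803.

\end{thebibliography}

\end{document}
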